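\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\dist}{\operatorname{dist}}

\title{A Short Proof of the Locality of Hall's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several recent logarithmic-time distributed algorithms rest on a theorem of Brandt, Maus, Narayanan, Schager, and Uitto [SODA'25]. It says that in an $n$-node hypergraph with minimum degree $\delta$ and rank $r<\delta$, every node $v$ lies in a subgraph that satisfies Hall's condition and stays within distance $\lceil\log_{\delta/r}n\rceil$ of $v$. The known proof builds this subgraph from a sequence of pieces, each extracted from a different residual hypergraph.

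We show that one extremal choice suffices. Among the subsets of the ball around $v$ that maximize the number of induced edges minus the number of nodes, take a largest one. The proof is two short paragraphs and uses only the classical theorem of Hall. A second short argument strengthens the theorem by bounding distances inside the subgraph itself.

We also give complete proofs of the two main applications, hypergraph sinkless orientation in $O(\log_{\delta/r}n)$ rounds and $3\Delta/2$-edge coloring in $O(\Delta^2\log n)$ rounds. In the latter, one precoloring rule replaces the original case analysis.
\end{abstract}

\section{Introduction}

The distributed Hall's theorem of Brandt, Maus, Narayanan, Schager, and Uitto~\cite{BMNSU} has become a standard route to deterministic algorithms with logarithmic runtime. It has been applied to edge coloring~\cite{BMNSU}, $\Delta$-coloring~\cite{BBNo} and degree splitting~\cite{MNS}. Variants of it underlie recent algorithms for bipartite $(\Delta+1)$-edge coloring~\cite{BBNa} and approximate maximum matching~\cite{BB}. The theorem and these variants are all proved by the same iterative construction. In this paper we prove the theorem without that construction.

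\paragraph{Model of computation.}
Algorithms run in the deterministic \LOCAL{} model~\cite{Linial}. The nodes of a simple graph have unique $O(\log n)$-bit identifiers, know $n$ and the degree bounds of the problem, and exchange messages of any size with their neighbors in synchronous rounds. For a hypergraph, the network is the bipartite incidence graph of its nodes and edges. A runtime $O(T)$ is to be read as $O(1+T)$.

\paragraph{Distributed Hall's Theorem.}
A hypergraph is a \emph{Hall graph} if its nodes can be matched to distinct incident edges. A subgraph of a hypergraph may contain an edge only if it contains all nodes of that edge. This is what makes small Hall subgraphs hard to find: the edge that serves one node brings in further nodes that have to be served.

\begin{restatable}[Distributed Hall's Theorem]{theorem}{thmHall}\label{thm:main}
Let $G$ be an $n$-node multihypergraph with minimum degree at least $\delta$ and rank at most $r<\delta$. Every node $v$ belongs to a Hall subgraph whose nodes are all within distance $\lceil\log_{\delta/r}n\rceil$ of $v$ in $G$.
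\end{restatable}

The statement in~\cite{BMNSU} omits the rounding and calls the bound a diameter. What is proved and used there is containment in a ball of that radius around $v$, as above. This reading is forced: Section~\ref{sec:lower} shows that the rounding is needed and that the diameter may have to be nearly twice the bound.

\subsection{Our Contributions: Main Results}

Our main contribution is a short proof of Theorem~\ref{thm:main}. The proof in~\cite{BMNSU} works with the slightly better base $(\delta-1)/(r-1)$, but it does not control distances inside the Hall subgraph. A second, independent argument gives both.

\begin{restatable}[Strong radius]{theorem}{thmStrong}\label{thm:strong}
In the setting of Theorem~\ref{thm:main} with $r\ge2$, every node $v$ belongs to a Hall subgraph $H$ whose nodes are all within distance $\lceil\log_{(\delta-1)/(r-1)}n\rceil$ of $v$ in $H$.
\end{restatable}

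For $r=1$, the node $v$ and one of its edges already form a Hall subgraph.

\paragraph{Hypergraph sinkless orientation (HSO).}
An HSO makes every edge outgoing for exactly one of its nodes, so that every node gets an outgoing edge. Finding one amounts to matching all nodes to distinct incident edges, because the unmatched edges can be oriented arbitrarily. We reprove the two main algorithmic results of~\cite{BMNSU}. The first follows from Theorem~\ref{thm:main} in a few lines.

\begin{restatable}{theorem}{thmHSO}\label{thm:hso}
On $n$-node multihypergraphs with minimum degree at least $\delta$ and rank at most $r<\delta$, a matching of all nodes, and hence an HSO, can be computed deterministically in $O(\log_{\delta/r}n)$ rounds.
\end{restatable}

\paragraph{Edge coloring.}
The second result needs a separate coloring subroutine, for which we also give a shorter proof.

\begin{restatable}{theorem}{thmColor}\label{thm:color}
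The edges of an $n$-node graph with maximum degree $\Delta$ can be properly colored with $\lfloor3\Delta/2\rfloor$ colors deterministically in $O(\Delta^2\log n)$ rounds.
\end{restatable}

\subsection{Our Technique in a Nutshell}

\paragraph{Distributed Hall's Theorem.}
The \emph{surplus} of a node set is the number of edges it induces minus its size. Let $S$ be a largest set of maximum surplus in the ball around $v$. No deletion from $S$ raises the surplus, and this is exactly Hall's condition. Every addition to $S$ lowers the surplus. If $v$ were missing from $S$, this would force the part of the ball outside $S$ to grow by a factor of more than $\delta/r$ with each layer, and there are not enough nodes for that.

\paragraph{Edge coloring.}
The task reduces to $3$-edge coloring graphs in which every edge has at most three adjacent edges. We cover the degree-$3$ nodes by small trees and let each tree reserve three exits. The three routes from a common root to these exits receive the colors $1$, $2$ and $3$, respectively, on every second edge. After this, greedy coloring from the leaves to the root cannot get stuck.

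\subsection{Comparison to Related Work}

\paragraph{Proofs of the distributed Hall's theorem.}
The proof in~\cite[Section~3]{BMNSU} has four parts.
\begin{enumerate}
\item Ball growing finds a subgraph near $v$ with at least as many edges as nodes.
\item Repeated deletion of Hall violators shrinks it to a nonempty Hall graph, which may miss $v$.
\item This Hall graph is removed, the remaining edges are truncated, the degree and rank conditions are re-established, and everything is repeated until $v$ is caught.
\item The truncated edges are lifted back to $G$, and the pieces and their matchings are glued together.
\end{enumerate}
Bourreau, Brandt, and Narayanan~\cite{BBNa} extend this scheme to weaker degree conditions. Bourreau and Brandt~\cite{BB} give a streamlined capacitated variant, which still grows a ball, deletes violators, repeats the extraction and takes a union. We know of no earlier proof that avoids the scheme.

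Our proof of Theorem~\ref{thm:main} keeps two observations from~\cite{BMNSU}: deleting a violator raises the surplus, and geometric growth cannot last long. The new step is to apply both to a single set of maximum surplus. That set contains $v$ at the first attempt, so both loops disappear, along with the residual hypergraphs, the lifting and the gluing.

\paragraph{Edge coloring.}
The reduction to $(3)$-graphs is due to Ghaffari, Kuhn, Maus, and Uitto~\cite{GKMU}. The idea of letting each cluster reserve three boundary edges through a sinkless orientation is from~\cite[Section~5.2]{BMNSU}. That proof goes on to distinguish three kinds of clusters and four rules for coloring the reserved edges, and it ends by recoloring along a path. We use one rule and never recolor. We create slack by giving two neighbors the same color, as in Lov\'asz's proof of Brooks' theorem~\cite{Lovasz} and in distributed $\Delta$-coloring~\cite{GHKM}. The subroutine also follows from the general $\Delta$-coloring algorithm of~\cite{BBNo}, which we do not use.

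\subsection{Further Related Work}

Up to complementation and an additive constant, the surplus is the deficiency function of Ore~\cite{Ore}. Its extremal sets are the ones behind the Dulmage--Mendelsohn decomposition~\cite{DM}. Our growth estimates are relatives of the standard argument that expansion yields short augmenting paths; see, e.g.,~\cite{LN,GKMU}. For rank $2$, Theorem~\ref{thm:hso} is the sinkless orientation bound of Ghaffari and Su~\cite{GS}. Bernshteyn, Bowen, and Weilacher~\cite{BBW} study the condition $\delta>r$ for measurable matchings.

\subsection{Outline of the Rest of the Paper}

Section~\ref{sec:prelim} fixes notation and lists the classical results we use. Section~\ref{sec:hall} proves Theorems~\ref{thm:main} and~\ref{thm:strong}. Sections~\ref{sec:hso} and~\ref{sec:color} contain the applications, and Section~\ref{sec:lower} gives the lower bound examples.

\section{Preliminaries}\label{sec:prelim}

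\paragraph{Multihypergraphs.}
A multihypergraph $G=(V,E)$ has a finite node set $V$ and a finite multiset $E$ of nonempty subsets of $V$. Repeated copies count as different edges. The \emph{degree} of a node is the number of edges containing it, and the \emph{rank} of $G$ is the largest size of an edge. An edge \emph{meets} $X\subseteq V$ if it contains a node of $X$.

\paragraph{Notation.}
The subgraph $G[S]$ consists of the node set $S$ and all edges contained in $S$. Deleting a node also deletes all edges containing it. Two nodes are adjacent if they share an edge, and $\dist_G$ is the resulting distance, with value $\infty$ between different components.

\paragraph{Matchings.}
A \emph{matching} of $Y\subseteq V$ assigns to each node of $Y$ an edge containing it, with no edge used twice. A \emph{violator} of $G$ is a set $X\subseteq V$ that is met by fewer than $|X|$ edges of $G$.

\begin{theorem}[Hall~\cite{Hall}]
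A set $Y$ of nodes has a matching if and only if no subset of $Y$ is a violator. In particular, the Hall graphs are the multihypergraphs without a violator.
\end{theorem}

\paragraph{Standard tools.}
The following facts are needed only in Section~\ref{sec:color}. A maximal matching in a graph of maximum degree $\Delta$ can be computed in $O(\Delta+\log^*n)$ rounds~\cite{PR}. On graphs of constant degree, a proper $O(1)$-coloring, and hence a maximal independent set, can be computed in $O(\log^*n)$ rounds~\cite{Linial}. A bipartite graph of maximum degree $3$ has a proper $3$-edge coloring~\cite{Konig}.

\section{Distributed Hall's Theorem}\label{sec:hall}

\subsection{A Set of Maximum Surplus}

\thmHall*

\begin{proof}
If $n=1$, then $G$ itself will do. So let $n\ge2$ and $R=\lceil\log_{\delta/r}n\rceil\ge1$. Let $B_i$ be the set of nodes within distance $i$ of $v$. Among the sets $S\subseteq B_R$ that maximize
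\[
f(S)=|E(G[S])|-|S|,
\]
fix a largest one. Deleting a violator of $G[S]$ would remove more nodes than edges and thus increase $f$. So $G[S]$ has no violator and is a Hall graph.

Suppose that $v\notin S$, and let $T_i=B_i\setminus S$. Each $T_i$ contains $v$. By counting incidences, at least $\frac{\delta}{r}|T_i|$ edges of $G$ meet $T_i$. Each of them is contained in $B_{i+1}\subseteq S\cup T_{i+1}$, and none is contained in $S$. For $0\le i<R$, the choice of $S$ therefore gives
\[
0>f(S\cup T_{i+1})-f(S)\ge\frac{\delta}{r}\,|T_i|-|T_{i+1}|.
\]
Hence $|T_R|>(\delta/r)^R\ge n$, a contradiction.
\end{proof}

The proof uses the degree and rank bounds only to count the edges that meet a set. So Theorem~\ref{thm:main} remains true with $\delta/r$ replaced by any $c>1$ such that every node set $X$ is met by at least $c|X|$ edges.

\subsection{Distances Inside the Hall Graph}

This subsection is not needed for the applications.

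\thmStrong*

\begin{proof}
Again assume $n\ge2$. Let $q=(\delta-1)/(r-1)$ and $R=\lceil\log_qn\rceil\ge1$. Start with $H=G$, and repeat the following two steps as long as $v$ is in $H$.
\begin{description}
\item[Trim.] Delete all nodes $u$ with $\dist_H(v,u)>R$.
\item[Peel.] If $H$ is a Hall graph, return it. Otherwise take an inclusion-minimal violator $X$ of $H$, give each $u\in X$ the \emph{label} $\dist_H(v,u)$, and delete $X$.
\end{description}
A trim keeps every edge of every path of length at most $R$ from $v$. So a returned graph has the required properties. As every unsuccessful pass deletes a node, it remains to rule out that the process ends by peeling $v$. Suppose that it does.

For each peeled set $X$ fix $x\in X$, with $x=v$ if $v\in X$. By minimality and Hall's theorem, $X\setminus\{x\}$ has a matching in the current $H$. At most $|X|-1$ edges of $H$ meet $X$, so this matching uses every edge deleted by the peel. \emph{Charge} each such edge to its partner. Over the whole process, every node is charged at most once and $v$ is never charged.

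Let $T_i$ be the set of nodes with a label of at most $i$, so that $T_0=\{v\}$. Let $0\le i<R$, and let $e$ be an edge of $G$ containing some $u\in T_i$. The edge $e$ is deleted no later than $u$, and distances in $H$ never decrease. Just before the deletion of $e$, the node $u$ is therefore within distance $i$ of $v$, and all of $e$ is within distance $i+1\le R$. So $e$ is deleted by a peel and is charged to one of its nodes in $T_{i+1}$.

Now count the incidences between $T_i$ and the edges of $G$. Fewer than $|T_i|$ edges are charged to $T_i$. An edge charged to $T_{i+1}\setminus T_i$ has at most $r-1$ nodes in $T_i$. Thus
\[
\delta|T_i|<r|T_i|+(r-1)\bigl(|T_{i+1}|-|T_i|\bigr),
\]
which says that $|T_{i+1}|>q|T_i|$. Hence $|T_R|>q^R\ge n$, a contradiction.
\end{proof}

\section{Hypergraph Sinkless Orientation}\label{sec:hso}

We combine the local matchings by the largest-identifier rule of~\cite{BMNSU}.

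\thmHSO*

\begin{proof}
Let $R=\lceil\log_{\delta/r}n\rceil$. Every node $w$ collects the subgraph induced by its ball of radius $R$. By Theorem~\ref{thm:main}, it finds there a Hall subgraph $H_w$ containing $w$, together with a matching $M_w$ of all nodes of $H_w$ to edges of $H_w$. It sends $M_w$ to the nodes of $H_w$. Every node $u$ then takes the edge $M_w(u)$, where $w$ has the largest identifier subject to $u\in V(H_w)$. Such a $w$ exists since $u\in V(H_u)$. All this takes $O(R)$ rounds.

Suppose that $u$ and $u'$ take the same edge $e=M_w(u)=M_{w'}(u')$. Then $e$ is an edge of both $H_w$ and $H_{w'}$, so both subgraphs contain both $u$ and $u'$. The rule now forces $w=w'$. Since $M_w$ is a matching, $u=u'$.
\end{proof}

\section{Edge Coloring}\label{sec:color}

In this section $G=(V,E)$ is a simple graph.

\thmColor*

As in~\cite{GKMU}, a \emph{$(3)$-graph} is a graph with all degrees at most $3$ whose degree-$3$ nodes form an independent set. The theorem follows from two lemmas, which we prove in the subsections below.

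\begin{lemma}\label{lem:extract}
Let $G$ have maximum degree at most $D$, where $D\ge3$. In $O(D\log n)$ rounds one can compute $F\subseteq E$ such that $(V,F)$ is a $(3)$-graph and $G-F$ has maximum degree at most $D-2$.
\end{lemma}

\begin{lemma}\label{lem:three}
A $(3)$-graph can be properly $3$-edge colored in $O(\log n)$ rounds.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Extract $\lfloor(\Delta-1)/2\rfloor$ $(3)$-graphs one after another by Lemma~\ref{lem:extract}, and color each with three colors of its own by Lemma~\ref{lem:three}. If $\Delta$ is odd, the rest is a matching and takes one more color. If $\Delta$ is even, the rest has maximum degree at most $2$, so it is a $(3)$-graph and takes three more. This uses $\lfloor3\Delta/2\rfloor$ colors and $O(\Delta^2\log n)$ rounds.
\end{proof}

\subsection{Extracting (3)-Graphs}

This step is the one of~\cite{GKMU}, as implemented in~\cite{BMNSU}. We include it for completeness.

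\begin{proof}[Proof of Lemma~\ref{lem:extract}]
Compute a maximal matching $M$ among the nodes of degree $D$. The set $U$ of unmatched nodes of degree $D$ is independent. Every node $y\notin U$ has at most $D-1$ neighbors in $U$, since it has degree below $D$ or is covered by $M$. The nonempty sets $N(y)\cap U$ with $y\notin U$ are therefore the edges of a multihypergraph on $U$ with all degrees equal to $D$ and rank at most $D-1$. Theorem~\ref{thm:hso} yields a matching $M'$ in $G$ that covers $U$, in $O(\log_{D/(D-1)}n)=O(D\log n)$ rounds. The set $F_1=M\cup M'$ covers all nodes of degree $D$. It has at most two edges at each of them and at most one edge at every other node.

Repeat this on $G-F_1$, with $D-1$ in place of $D$, to get $F_2$. Then $G-F_1-F_2$ has maximum degree at most $D-2$. A node with two edges in $F_1$ has degree $D-2$ in $G-F_1$, so it has at most one edge in $F_2$. Thus $(V,F_1\cup F_2)$ has maximum degree at most $3$. Remove from this graph a maximal matching among its degree-$3$ nodes, and let $F$ be the set of remaining edges. Then $(V,F)$ is a $(3)$-graph. A node affected by the removal keeps two edges in $F$, so its degree in $G-F$ is still at most $D-2$.
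\end{proof}

\subsection{Coloring (3)-Graphs}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
Let $W$ be the set of degree-$3$ nodes. Call the three edges at $w\in W$ the \emph{ports} of $w$. As $W$ is independent, every port belongs to exactly one node. An edge that is not a port has at most two adjacent edges and can be colored greedily at the end. So it suffices to color the ports.

A port is adjacent to the two other ports of its node and to at most one further port, its \emph{mate}. Let $K$ be the multigraph on $W$ with one edge for each pair of mates. Its maximum degree is at most $3$. The ports form a bipartite graph, so in each component of $K$ with fewer than seven nodes a $3$-coloring of the ports exists and is found in $O(1)$ rounds. We discard these components.

\medskip\noindent\textbf{Step 1: Forming trees.}
Compute a maximal independent set of the power graph $K^{12}$. Assign every node of $K$ to the member of this set nearest to it in $K$, breaking ties by identifier. The resulting clusters are connected and have constant size. Each contains the ball of radius $6$ around its center, and hence at least seven nodes. Fix a spanning tree of each cluster. A port is \emph{outer} if it is not one of the two ports that form a tree edge. A tree with $k\ge7$ nodes has $3k-2(k-1)\ge9$ outer ports.

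\medskip\noindent\textbf{Step 2: Reserving exits.}
Each tree forms three disjoint groups of three outer ports. Define a multihypergraph whose nodes are the groups. Two mates that lie in different groups give one edge joining these groups. Every other port in a group gives an edge containing only that group. All degrees are $3$ and the rank is at most $2$, so Theorem~\ref{thm:hso} matches the groups to distinct edges in $O(\log n)$ rounds. Each group declares the port corresponding to its edge an \emph{exit}. Now every tree has three exits, and no two exits are mates.

\medskip\noindent\textbf{Step 3: Precoloring three routes.}
Consider a tree with exits $p_1,p_2,p_3$ at nodes $w_1,w_2,w_3$, which need not be distinct. Root it at their median $z$, the node for which the three tree paths from $z$ to $w_1,w_2,w_3$ pairwise share only $z$. For $c\in\{1,2,3\}$, \emph{route $c$} follows the tree from $z$ to $w_c$ and then leaves $w_c$ through $p_c$. Give color $c$ to every port through which route $c$ leaves a node.

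The three ports of $z$ get three different colors, and every other node has at most one colored port. For a node other than the root, call its port on the tree edge to its parent its \emph{up port}. No up port has been colored, and every colored port is an exit or the mate of an up port. So no two colored ports are mates, and the precoloring is proper.

\medskip\noindent\textbf{Step 4: Greedy completion.}
Color the remaining ports greedily, in order of decreasing depth of their nodes, and with the up ports last within each depth. Let $p$ be the port whose turn it is. Its node $u$ is not a root, and there are three possibilities.
\begin{itemize}
\item If $p$ is not the up port of $u$, then that up port is still uncolored.
\item If $p$ is the up port and $u$ is on no route, then the mate of $p$ is still uncolored, since it was not precolored and belongs to the parent of $u$.
\item If $p$ is the up port and $u$ is on route $c$, then the mate of $p$ and another port of $u$ both have color $c$.
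\end{itemize}
As $p$ is adjacent to at most three ports, at most two colors are blocked, and $p$ can be colored.

\medskip
The trees have constant size, so the auxiliary graphs can be simulated with constant overhead, and Step~4 has $O(1)$ phases. Within each phase, and for the final coloring of the non-ports, we go through the classes of a proper $O(1)$-coloring of the line graph, so that adjacent edges never choose at the same time. Step~2 takes $O(\log n)$ rounds, and everything else takes $O(\log^*n)$ rounds.
\end{proof}

\section{Lower Bounds for Radius and Diameter}\label{sec:lower}

We finish by justifying the form of Theorem~\ref{thm:main}. Two nodes joined by $\delta\ge5$ parallel edges show that rounding up is necessary: here $\log_{\delta/2}n<1$, yet no single node forms a Hall subgraph. The next example shows that the radius bound can be attained up to an additive $1$, and that it is not a bound on the diameter.

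\begin{proposition}
Let $h\ge3$ and let $\delta$ be sufficiently large. There is an $n$-node multihypergraph $G$ with minimum degree $\delta$, rank $3$ and $\lceil\log_{\delta/3}n\rceil\le h+1$ that has a node $v$ with the following property. Every Hall subgraph containing $v$ has two nodes that are, in $G$, at distance $h$ from $v$ and at distance $2h-1$ from each other.
\end{proposition}

\begin{proof}
Start with $v$ at depth $0$. Give each node $u$ of depth less than $h$ exactly $\delta$ \emph{child edges}, each consisting of $u$ and two new nodes of the next depth. Join each such pair of new nodes at depth $h$ by $\delta$ parallel edges. Then $n\le2(2\delta)^h$, so $\log_{\delta/3}n\le h+1$ for large $\delta$.

In a Hall subgraph $H$ containing $v$, the node $v$ is matched to a child edge $\{v,a,b\}$. Whenever a node is matched to one of its child edges, the other two nodes of that edge lie in $H$. Unless they have depth $h$, they must be matched to child edges of their own, since their only other edge is taken. So $H$ contains depth-$h$ descendants of both $a$ and $b$. These are at distance $h$ from $v$. Every path between them passes through $a$ and $b$, so their distance is $2h-1$.
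\end{proof}

\end{document}
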